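# Dimension-free thick fibers of almost Poisson-commuting maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickstein proved that, on a closed symplectic manifold with a suitable quasi-state, every smooth map $F$ to $\mathbb R^k$ has a non-displaceable thick fiber of radius $O(k^{3/2}\sqrt{pb(F)})$. He showed that the growth in $k$ is at least $\sqrt k$ and left the optimal rate open. We prove that the optimal rate is $\sqrt k$ for a class of manifolds containing all closed oriented surfaces, complex projective spaces and products of spheres. This follows from a stronger estimate, in terms of the operator norm of the matrix of Poisson brackets, in which $k$ does not appear at all.

## 1. Introduction

All symplectic manifolds are closed and connected. For a smooth map $F\colon M\to\mathbb R^k$ put $pb(F)=\max_{i,j}\|\{F_i,F_j\}\|_\infty$. A *thick fiber of radius $r$* is a set $F^{-1}(\overline B_y(r))$, where $\overline B_y(r)$ is a closed Euclidean ball.

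Following [D], a *semi-symplectic quasi-state with constant $C$* is a monotone functional $\zeta\colon C(M)\to\mathbb R$ that fixes constants, vanishes on functions with displaceable support, and satisfies
$$\zeta(f+g)\le\zeta(f)+\zeta(g)+C\sqrt{\|\{f,g\}\|_\infty}\qquad(f,g\in C^\infty(M)).\tag{1}$$
A closed set $X$ is *pseudoheavy* if each of its neighborhoods supports a function $f$ with $\zeta(f)>0$. It is *superheavy* if $\zeta(f)\le\max_Xf$ for all $f$. Pseudoheavy sets are non-displaceable. For symplectic quasi-states, superheavy sets are pseudoheavy.

### Previous results

Entov and Polterovich [EP06] proved that $F$ has a non-displaceable fiber if $pb(F)=0$. The best quantitative results I know of are Dickstein's.

- Given a semi-symplectic quasi-state, every $F$ has a pseudoheavy thick fiber of radius $4Ck^{3/2}\sqrt{pb(F)}$, centered in $F(M)$ [D, Theorem 1.10]. It is superheavy if $\zeta$ is a simple genuine quasi-state [D, Corollary 1.23].
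- Suppose $\dim M>0$ and every $F$ has a non-displaceable thick fiber of radius $f(k)g(pb(F))$ centered in $F(M)$, where $g$ is continuous and $g(0)=0$. This is the *quantitative thick-fiber property*. Then $f(k)\ge c_f\sqrt k$ and $g(t)\ge c_g\sqrt t$ for some $c_f,c_g>0$ [D, Theorem 1.14].

Whether $k^{3/2}$ is optimal is left open in [D, Remark 1.15]. Zhang [Z] independently proved a contact analogue of the thick-fiber theorem.

### New results

Let $\Omega_F(x)$ be the matrix $(\{F_i,F_j\}(x))_{i,j}$, and put
$$\rho(F)=\max_{x\in M}\|\Omega_F(x)\|_{\rm op}.$$
Then
$$pb(F)\le\rho(F)\le(k-1)\,pb(F).\tag{2}$$

Let $QH(M)$ be quantum cohomology over the universal Novikov field $\Lambda$ with complex coefficients, and let $\nu$ be its valuation (see §2). A *field idempotent* is an idempotent $e\neq0$ with $e*QH(M)=\Lambda e$. It defines the Entov–Polterovich symplectic quasi-state $\zeta_e$.

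Call $M$ *admissible* if it is a product of one or more monotone manifolds. Monotone means that $[\omega]$ is a positive multiple of $c_1$ on $\pi_2$. The multiples may differ between factors.

**Theorem 1.** *Let $M$ be admissible and let $e\in QH(M)$ be a field idempotent. For every $k$ and every smooth $F\colon M\to\mathbb R^k$ there is $y\in\mathbb R^k$ such that*
$$\zeta_e\big(|F-y|^2\big)\le 2500\,\nu(e)\,\rho(F),\tag{3}$$
*and the thick fiber centered at $y$ of radius $50\sqrt{\nu(e)\rho(F)}$ is $\zeta_e$-superheavy.*

The theorem applies to projective spaces, Grassmannians and their products, with arbitrary scalings of the factors. On $\mathbb CP^n$ with lines of area $1$ we have $\nu(e)=n/(n+1)$. So the radius $50\sqrt{\rho(F)}$ works for all $n$ and all $k$.

The factor $\nu(e)$ in (3) is sharp up to a constant. For the product of unit spheres $F\colon(S^2)^n\hookrightarrow\mathbb R^{3n}$ we have $\rho(F)=1$ and $\nu(e)=2\pi n$. Also $\zeta_e(|F-y|^2)=n+|y|^2$, because a Hamiltonian rotation takes $\langle F,y\rangle$ to its negative.

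**Theorem 2.** *There is a universal constant $c_0$ with the following property. Let $\zeta$ be any semi-symplectic quasi-state on a surface $\Sigma$ of area $A$. Then every smooth $F\colon\Sigma\to\mathbb R^k$ has a pseudoheavy thick fiber, centered in $F(\Sigma)$, of radius*
$$c_0\Big(\int_\Sigma\|\Omega_F\|_{\rm op}\,\omega\Big)^{1/2}\le c_0\sqrt{A\,\rho(F)}.$$

In Theorem 1 the center can be moved into $F(M)$ by doubling the radius. So (2) and Dickstein's lower bound give the following.

**Corollary 3.** *The manifolds in Theorems 1 and 2 have the quantitative thick-fiber property with $g(t)=\sqrt t$ and with $f(k)=100\sqrt{\nu(e)k}$ and $f(k)=c_0\sqrt{Ak}$, respectively. In positive dimension, the growth rate $\sqrt k$ is optimal.*

We also prove two complements. The first has exactly the hypotheses of [D, Corollary 1.23] and uses no Floer theory.

**Proposition 4.** *Let $\zeta$ be a simple genuine symplectic quasi-state satisfying (1), on any $M$. Then the set*
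$$\Big\{\max_i|F_i-\zeta(F_i)|\le3C\lceil\log_2k\rceil\sqrt{pb(F)}\Big\}$$
*is superheavy. In particular, $F$ has a superheavy thick fiber of radius $3C\sqrt k\,\lceil\log_2k\rceil\sqrt{pb(F)}$.*

The second addresses [D, Question 1.31]. Let $\mathcal E_F(r)$ be the supremum of the displacement energies of the thick fibers of radius $r$.

**Proposition 5.** *If $M$ is admissible, then $\mathcal E_F(r)\ge\pi r^2/((k+1)\rho(F))$ for all $r>0$.*

This needs no quasi-state. It applies to the tori and Kodaira–Thurston manifolds on which the thick-fiber property fails [D].

**Scope.** Corollary 3 covers every manifold named in [D] as an example for its main theorem. Admissibility is needed only for the product formula (F4) below, so Theorem 1 holds wherever that formula is available. I do not improve the exponent for an abstract semi-symplectic quasi-state in dimension at least $4$ about which nothing else is known.

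**Idea of the proof of Theorem 1.** We take $N$ copies of $M$ and $N$ copies of $(M,-\omega)$, and make the center $y$ a coordinate on an auxiliary torus. Spectral invariants detect the locus where $y$ is the mean of the values of $F$ on the copies of $M$. We join the copies by Lagrangian diagonals along the three perfect matchings of an expander graph. This forces the values of $F$ to agree in mean square, at a bounded cost per copy. The dimension of the space of centers affects only $k$ of the $N$ copies, so it disappears as $N\to\infty$.

Using expanders to remove a dependence on dimension was suggested by the work of Kalton and Roberts [KR]. The shifted grids in §4 go back to Kolmogorov and Ostrand [O].

## 2. Results used from Floer theory

Let $\Lambda$ be the field of series $\sum a_iq^{\lambda_i}$ with $a_i\in\mathbb C$ and real $\lambda_i\to-\infty$. A sphere in class $A$ has weight $q^{-\omega(A)}$. For $a\in QH(W)=H^*(W;\Lambda)$, let $\nu(a)$ be the largest exponent occurring in $a$. Then $\nu(a\otimes b)=\nu(a)+\nu(b)$.

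Put $\overline M=(M,-\omega)$. To orient discs with boundary on the diagonal, we give $\overline M$ the background class $w_2(M)$. That is, curves in $\overline M$ are counted with the extra sign $(-1)^{c_1(A)}$. In the language of [FOOO19] this is the bulk deformation by $\pi\sqrt{-1}\,c_1$. The manifold $M$ and all tori are untwisted, and products carry the product twist.

For $a\ne0$, let $c(a,H)$ be the spectral invariant. Put $(H\#K)_t=H_t+K_t\circ(\varphi_H^t)^{-1}$. If $H,K$ are autonomous and Poisson commute, then $H\#K=H+K$. For the first three properties below see [FOOO19] and [U08].

**(F1)** We have $c(a,0)=\nu(a)$ and $c(a,H)-c(a,K)\le\max(H-K)$. Thus $c(a,\cdot)$ is monotone, commutes with adding constants, and extends to continuous Hamiltonians.

**(F2)** We have $c(a*b,H\#K)\le c(a,H)+c(b,K)$.

**(F3)** For each $a$ there is a countable set $S_a\subset\mathbb R$ such that $c(a,H)\in\operatorname{Spec}(H)+S_a$ whenever all contractible $1$-periodic orbits of $H$ are nondegenerate. Here $\operatorname{Spec}(H)$ is the action spectrum.

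**(F4)** For admissible $W_1,W_2$ we have $QH(W_1\times W_2)=QH(W_1)\otimes QH(W_2)$ as rings, and
$$c(a_1\otimes a_2,H_1\oplus H_2)=c(a_1,H_1)+c(a_2,H_2).$$

This is [EP09, Theorem 5.1]. It is stated there under a semipositivity assumption, which holds for every manifold below when $M$ is monotone. That assumption serves only to exclude sphere bubbles, so that the Floer-theoretic objects for split data are tensor products. The signs above are multiplicative and do not affect this.

The same argument covers unequal monotonicity constants. Take a product of generic almost complex structures on the monotone factors, and obtain transversality by perturbing the Hamiltonian terms. Every nonconstant sphere has $c_1>0$. By projection to the factors, the pairs of points of $W$ joined by a chain of spheres of total Chern number $d>0$ form a set of dimension at most $\dim W+2d-2$. With these two facts the usual dimension count excludes bubbles.

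**(F5)** ([EP03], [EP06], [FOOO19].) For a field idempotent $e$, the functional $\zeta_e(H)=\lim_{n\to\infty} c(e,nH)/n$ is a symplectic quasi-state. In particular it is monotone, and $\zeta_e(sH+s')=s\zeta_e(H)+s'$ for all real $s,s'$. For autonomous $H$, Poincaré duality gives $c(e,H)+c(e,-H)\le3\nu(e)$. Since $\zeta_e(-H)\le c(e,-H)$ by (F2), we get
$$c(e,H)\le\zeta_e(H)+3\nu(e).\tag{4}$$

**(F6)** The diagonal $\Delta\subset M\times\overline M$ is unobstructed, and $HF(\Delta)\cong H^*(M;\Lambda)$ [FOOO17, Theorem 1.9]. The closed–open map $\kappa\colon QH(M\times\overline M)\to HF(\Delta)$ is an algebra homomorphism that deforms restriction:
$$\nu\big(\kappa(a)-a|_\Delta\big)<\nu(a)\qquad(a\neq0).$$
See [FOOO09, Theorem 3.8.62] and [AFOOO]. If $e'$ is a field idempotent and $\kappa(e')\ne0$, then $\Delta$ is $\zeta_{e'}$-superheavy [FOOO19, Theorem 1.6]. For a classical treatment in the monotone case see [LZ, §§1.3, 1.5].

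**(F7)** For nondegenerate $H$, let $HF^t(H)$ be Floer homology in action at most $t$. Thus $c(a,H)$ is the infimum of those $t$ for which $a$ lifts to $HF^t(H)$. The boundary depth of $H$ is at most $2\|H\|_\infty$ [U11], so the kernel of $HF^t(H)\to QH(W)$ dies in $HF^{t+3\|H\|_\infty}(H)$.

We also use Varolgunes's Mayer–Vietoris theorem for Hamiltonians [V, §4.1]. Suppose that:

- the sets $\{H>K\}$ and $\{H<K\}$ in $S^1\times W$ have disjoint closures;
- $H$, $K$, $\max(H,K)$ and $\min(H,K)$ are nondegenerate;
- no $1$-periodic orbit of these four Hamiltonians has a graph meeting both sets.

Then continuation maps give an exact sequence
$$HF^t(\max(H,K))\to HF^t(H)\oplus HF^t(K)\to HF^t(\min(H,K)),$$
where the second arrow is the difference of the two continuation maps.

Finally, for $L>0$ put $Y=\mathbb R^k/L\mathbb Z^k$. Let $\mathbb T=Y\times\mathbb R^k/\mathbb Z^k$ be the symplectic torus with conjugate coordinates $(y,\eta)$.

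**(F8)** The Lagrangian torus $\{y=0\}\subset\mathbb T$ is heavy for the unit [EP09]. Hence $c(1,H)\ge\min_{\{y=0\}}H$ for autonomous $H$.

## 3. Four lemmas

The first lemma is a direct consequence of (F7). Compare the Mayer–Vietoris argument for generating functions in [HLS].

**Lemma 6.** *If $f_1,\dots,f_n\ge0$ are smooth functions with pairwise disjoint supports, then $c(a,\sum_if_i)\le\max_ic(a,f_i)$.*

*Proof.* By induction it suffices to treat two functions $f,g$. Choose a $C^1$-small time-dependent $p$ such that $p$, $f+p$, $g+p$ and $f+g+p$ are nondegenerate. The maximum of $f+p$ and $g+p$ is $f+g+p$, and their minimum is $p$. Outside $\operatorname{supp}f\cup\operatorname{supp}g$, all four vector fields equal the small field $X_p$. So no trajectory meets both supports within time $1$, and (F7) applies.

Let $t>\max(c(a,f+p),c(a,g+p))$. Lift $a$ to $HF^t(f+p)$ and to $HF^t(g+p)$. The images of the two lifts in $HF^t(p)$ both represent $a$, so they agree at level $t+3\|p\|_\infty$. Exactness at that level gives $c(a,f+g+p)\le t+3\|p\|_\infty$. Now let $p\to0$. ∎

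**Lemma 7.** *For a field idempotent $e\in QH(M)$ there is a field idempotent $\bar e\in QH(\overline M)$ with $\nu(\bar e)=\nu(e)$ such that*
$$c(e\otimes\bar e,H)\le6\nu(e)$$
*for every function $H$ on $M\times\overline M$ that vanishes on $\Delta$.*

*Proof.* By (F6), the algebra homomorphisms $\kappa_1(a)=\kappa(a\otimes1)$ and $\kappa_2(b)=\kappa(1\otimes b)$ equal the identity to leading order. So they preserve $\nu$, and by a dimension count they are isomorphisms. Put $\bar e=\kappa_2^{-1}\kappa_1(e)$. Then $e\otimes\bar e$ is a field idempotent of valuation $2\nu(e)$, and
$$\kappa(e\otimes\bar e)=\kappa_1(e)^2=\kappa_1(e)\ne0.$$
Hence $\Delta$ is superheavy and $\zeta_{e\otimes\bar e}(H)\le0$. Apply (4). ∎

For a smooth map $Z\colon W\to\mathbb R^d$, the flow of a Hamiltonian $\phi\circ Z$ satisfies
$$\dot Z=\Omega_Z\,\nabla\phi(Z).\tag{5}$$
For $z$ in $\mathbb R^k$ or $Y$, let $\|z\|$ denote the Euclidean distance from $z$ to $L\mathbb Z^k$.

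**Lemma 8.** *Let $W$ be admissible, let $0\ne a\in QH(W)$, and let $Z\colon W\to\mathbb R^k$ be smooth. Suppose $\alpha>0$, $\alpha\rho(Z)<\pi$ and $0<r<L/2$. Then, on $W\times\mathbb T$,*
$$c\Big(a\otimes1,\ \alpha\big(r^2-\|Z-y\|^2\big)_+\Big)\ge\nu(a)+\alpha r^2.$$

*Proof.* Choose a smooth $\psi\colon[0,\infty)\to[0,\infty)$ with $-\alpha\le\psi'\le0$, such that $\{\psi'\ne0\}=(t_0,t_1)$ for some $0<t_0<t_1<r^2$, and $\psi(t_1)=0$. Then $\psi(t)\le\alpha(r^2-t)_+$, and $\psi(0)$ can be taken arbitrarily close to $\alpha r^2$. For $\sigma\in[0,1]$ define the smooth function
$$\Psi_\sigma=\psi\big(\|\sigma Z-y\|^2\big).$$
By (F4) and (F8), $c(a\otimes1,\Psi_0)\ge\nu(a)+\psi(0)$. It therefore suffices to prove that $c(a\otimes1,\Psi_1)=c(a\otimes1,\Psi_0)$.

*Periodic orbits.* Where $\|\sigma Z-y\|^2\notin(t_0,t_1)$, the first and second derivatives of $\Psi_\sigma$ vanish. We claim that every contractible $1$-periodic orbit is one of these rest points.

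On the remaining open set, let $z\in\mathbb R^k$ be the shortest representative of $\sigma Z-y$. The flow satisfies
$$\dot y=0,\qquad\dot z=2\sigma^2\psi'(|z|^2)\,\Omega_Zz,\qquad\dot\eta=\pm2\psi'(|z|^2)\,z.$$
Since $\Omega_Z$ is skew, $|z|$ is constant along an orbit. On a contractible $1$-periodic orbit $\int_0^1\dot\eta\,dt=0$, so $z$ has mean zero. As in Yorke's estimate [Y], Wirtinger's inequality gives
$$2\pi\|z\|_{L^2}\le\|\dot z\|_{L^2}\le2\alpha\rho(Z)\|z\|_{L^2}.$$
Thus $z=0$, contradicting $|z|^2>t_0$. This proves the claim.

*Perturbation.* We have $\Psi_\sigma=\Psi_0\circ\Theta_\sigma$ for the diffeomorphisms
$$\Theta_\sigma(w,y,\eta)=(w,\,y-\sigma Z(w),\,\eta).$$
Let $g$ be a Morse function on $W\times\mathbb T$ and put $g_\sigma=g\circ\Theta_\sigma$. We show that if $g$ is sufficiently $C^2$-close to $\Psi_0$, then for all $\sigma$ every contractible $1$-periodic orbit of $g_\sigma$ is constant and nondegenerate.

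Otherwise there are Morse functions $g^{(n)}\to\Psi_0$ in $C^2$, parameters $\sigma_n\to\sigma$, and offending orbits $\gamma_n$. The corresponding vector fields $X_n$ converge to $X_{\Psi_\sigma}$ in $C^1$. A subsequence of the $\gamma_n$ converges uniformly to a contractible $1$-periodic orbit of $\Psi_\sigma$, hence to a point where $X_{\Psi_\sigma}$ and its derivative vanish. In a Darboux chart at that point, $\|DX_n\|\le1$ along $\gamma_n$ for large $n$. Since $\dot\gamma_n$ has mean zero and $\ddot\gamma_n=DX_n\dot\gamma_n$, Wirtinger's inequality gives $\dot\gamma_n=0$. At this Morse critical point $DX_n$ is invertible and has norm at most $1$, so $\exp(DX_n)$ has no eigenvalue $1$. This is a contradiction.

All the $g_\sigma$ have the same critical values. By (F3), the continuous function $\sigma\mapsto c(a\otimes1,g_\sigma)$ takes values in a fixed countable set, so it is constant. Let $g\to\Psi_0$. ∎

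**Lemma 9.** *For arbitrarily large $N$ there are permutations $\pi_1,\pi_2,\pi_3$ of $\{1,\dots,N\}$ such that, for every $k$ and all $u,v\in(\mathbb R^k)^N$,*
$$\sum_j|u_j-\bar u|^2\le3\sum_{i=1}^3\sum_j|u_j-v_{\pi_i(j)}|^2,\qquad\text{where }\bar u=\frac1N\sum_ju_j.$$

*Proof.* Take a $3$-regular bipartite Ramanujan graph with $N$ vertices on each side [MSS]. By König's theorem it is a union of three perfect matchings $\pi_i$. The nontrivial singular values of its biadjacency matrix are at most $2\sqrt2$. Translate all the vectors so that $\bar u=0$. The double sum is then at least
$$3|u|^2+3|v|^2-4\sqrt2\,|u||v|\ge\tfrac13|u|^2.\qquad∎$$

## 4. Proof of Theorem 1

Write $\zeta=\zeta_e$ and $\nu=\nu(e)$, and put
$$m=\min_{y\in\mathbb R^k}\zeta(|F-y|^2).$$
The minimum exists because the function of $y$ is continuous and tends to infinity. We prove that
$$\rho(F)\le1\quad\Longrightarrow\quad m\le2470\,\nu.\tag{6}$$
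Applying (6) to $F/\sqrt\delta$ and letting $\delta\downarrow\rho(F)$ gives (3) in general, including when $\rho(F)=0$.

### Setup

Assume $\rho(F)\le1$. Fix $\ell>\operatorname{diam}F(M)$, so that $m\le\ell^2$. Put
$$B=4\ell^2,\qquad L=5\ell,\qquad\lambda=\frac1{10},\qquad\mu=\frac\lambda{13}=\frac1{130}.$$
On $M\times Y$ define
$$h(x,y)=\mu\big(B-\|F(x)-y\|^2\big)_+.$$
We claim that
$$\zeta(h(\cdot,y))\le\mu(B-m)\qquad\text{for all }y\in Y.\tag{7}$$
If $\|F-y\|\ge\ell$ everywhere, this follows from monotonicity. Otherwise $y$ has a lift $\tilde y$ with $|F-\tilde y|<2\ell$ on $M$. Then $h(\cdot,y)=\mu(B-|F-\tilde y|^2)$, and (7) follows from the definition of $m$.

Take $N$ and the $\pi_i$ from Lemma 9, and $\bar e$ from Lemma 7. Let $W=M^N\times\overline M^N$, with points $w=(x_1,\dots,x_N,x_1',\dots,x_N')$. Put
$$u_j(w)=F(x_j),\qquad v_j(w)=F(x_j').$$
The maps $u,v\colon W\to(\mathbb R^k)^N$ have block-diagonal bracket matrices, so $\rho(u),\rho(v)\le1$. The components of $u$ Poisson commute with those of $v$. Also $\Omega_{\bar u}=N^{-2}\sum_j\Omega_F(x_j)$, so
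$$\rho(\bar u)\le1/N.\tag{8}$$
We use the idempotent
$$E=e^{\otimes N}\otimes\bar e^{\otimes N}\otimes1\in QH(W\times\mathbb T),\qquad\nu(E)=2N\nu.$$

### Step 1. A different grid for each copy

Fix $\varepsilon>0$. Choose $\tau>0$, with $L/\tau$ an integer greater than $1$, so small that $|h(x,y)-h(x,y')|\le\varepsilon$ whenever $\|y-y'\|\le\tau\sqrt k$.

For $j=1,\dots,N$, the hyperplanes $y_l\in\tau(\mathbb Z+j/N)$, $1\le l\le k$, cut $Y$ into a finite family $\mathcal Q_j$ of open cubes. For each $Q\in\mathcal Q_j$, with center $y_Q$, choose:

- a smooth $\chi_Q\colon Y\to[0,1]$, supported in $Q$ and equal to $1$ at the points of $Q$ at distance at least $\tau/(2N)$ from $\partial Q$;
- a smooth $h_Q\colon M\to\mathbb R$ with $h(\cdot,y_Q)+\varepsilon\le h_Q\le h(\cdot,y_Q)+2\varepsilon$.

Each coordinate $y_l$ is at distance less than $\tau/(2N)$ from at most one point of $(\tau/N)\mathbb Z$. Therefore:

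$$\text{for each }y,\quad\sum_{Q\in\mathcal Q_j}\chi_Q(y)=1\ \text{ for all but at most }k\text{ values of }j.\tag{9}$$

On $M\times\mathbb T$ put $g_j(x,y)=\sum_{Q\in\mathcal Q_j}\chi_Q(y)h_Q(x)$. The summands have disjoint supports, and $0\le\chi_Qh_Q\le h_Q$. By Lemma 6, (F1), (F4), (4) and (7),
$$c(e\otimes1,g_j)\le\max_Qc(e,h_Q)\le\mu(B-m)+2\varepsilon+3\nu.$$

On $W\times\mathbb T$ put $G=\sum_jg_j(x_j,y)$. These summands Poisson commute, since they involve different copies of $M$ and do not depend on $\eta$. Let $e_j$ be the class with $e$ in the $j$-th copy of $M$ and $1$ in every other factor, and let $E_0=e_1*\dots*e_N$. By (F2) and (F4),
$$c(E_0,G)\le N\big(\mu(B-m)+2\varepsilon+3\nu\big).\tag{10}$$

By (9), for each $y$ we have $g_j(\cdot,y)\ge h(\cdot,y)$ for all but at most $k$ values of $j$. Since $g_j\ge0$ and $h\le\mu B$,
$$G(w,y)+k\mu B\ \ge\ \sum_jh(x_j,y)\ \ge\ \mu NB-\mu\sum_j\|u_j(w)-y\|^2.\tag{11}$$

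### Step 2. Three matchings

For $i=1,2,3$ put
$$D_i=\Big(\sum_j|u_j-v_{\pi_i(j)}|^2\Big)^{1/2},\qquad H_i=\lambda D_i^2.$$
Pair the factors of $W$ according to $\pi_i$. Then $H_i$ is a direct sum of $N$ copies of the function $\lambda|F(x)-F(x')|^2$ on $M\times\overline M$, which vanishes on $\Delta$. By Lemma 7 and (F4),
$$c(E,H_i)\le6N\nu.$$
Let $K=H_1\#H_2\#H_3\#G$. Since $E*E*E*E_0=E$, the triangle inequality and (10) give
$$c(E,K)\le N\big(\mu(B-m)+2\varepsilon+21\nu\big).\tag{12}$$

### Step 3. A pointwise lower bound for $K$

Fix $t\in[0,1]$ and a point $(w,y,\eta)$. Put $w_1=w$ and $w_{i+1}=\varphi_{H_i}^{-t}(w_i)$ for $i=1,2,3$. These flows do not move $(y,\eta)$. Put $s_i=D_i(w_i)$ and $s=(s_1^2+s_2^2+s_3^2)^{1/2}$. By the definition of $\#$,
$$K_t(w,y,\eta)=\lambda s^2+G(w_4,y).\tag{13}$$

The gradients of $H_i$ with respect to $u$ and to $v$ both have norm $2\lambda D_i$, and $D_i$ is conserved by the flow of $H_i$. By (5),
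$$|u(w_{i+1})-u(w_i)|\le2\lambda s_i,\qquad|v(w_{i+1})-v(w_i)|\le2\lambda s_i.\tag{14}$$
Hence $D_i(w)\le s_i+4\lambda\sum_{i'<i}s_{i'}$. The vector $(0,s_1,s_1+s_2)$ has norm at most $2s$, so
$$\Big(\sum_iD_i(w)^2\Big)^{1/2}\le(1+8\lambda)s.$$
Lemma 9 now gives
$$\Big(\sum_j|u_j(w)-\bar u(w)|^2\Big)^{1/2}\le\sqrt3\,(1+8\lambda)s.$$
By (14), also $|u(w_4)-u(w)|\le2\sqrt3\,\lambda s$. Since $\sqrt3(1+10\lambda)=\sqrt{12}$, Minkowski's inequality yields
$$\Big(\sum_j\|u_j(w_4)-y\|^2\Big)^{1/2}\le\sqrt{12}\,s+\sqrt N\,\|\bar u(w)-y\|.$$
By Cauchy–Schwarz,
$$\sum_j\|u_j(w_4)-y\|^2\le13\big(s^2+N\|\bar u(w)-y\|^2\big).$$

Insert this into (11) at the point $(w_4,y)$, and use (13). Since $13\mu=\lambda$, the terms in $s^2$ cancel:
$$K_t+k\mu B\ge\mu NB-\lambda N\|\bar u-y\|^2.$$
We also have $K_t\ge0$. Therefore
$$K_t+k\mu B\ \ge\ \lambda N\Big(\frac B{13}-\|\bar u-y\|^2\Big)_+.\tag{15}$$

### Step 4. Letting $N\to\infty$

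Apply Lemma 8 with $Z=\bar u$, $\alpha=\lambda N$ and $r^2=B/13$. Its hypotheses hold, since $\alpha\rho(\bar u)\le\lambda<\pi$ by (8) and $r<L/2$. With (15) it gives
$$c(E,K)+k\mu B\ge2N\nu+\mu NB.$$
Compare this with (12) and divide by $N$:
$$\mu m\le19\nu+2\varepsilon+\frac{k\mu B}N.$$
Neither $k$ nor $B$ depends on $N$. Let $N\to\infty$ and $\varepsilon\to0$. We obtain $m\le130\cdot19\,\nu=2470\,\nu$. This proves (6), and hence (3).

### Step 5. Superheaviness

The following holds for any genuine symplectic quasi-state:

$$\text{if }\phi\ge0\text{ is continuous and }\zeta(\phi)=0,\text{ then }X=\{\phi=0\}\text{ is superheavy.}\tag{16}$$

Indeed, $X\ne\varnothing$ because $\zeta(\phi)\ge\min\phi$. Given $H$ and $\varepsilon>0$, we have $H\le\max_XH+\varepsilon+n\phi$ for large $n$. So $\zeta(H)\le\max_XH+\varepsilon$.

Let $y$ be as in (3) and put $f=|F-y|^2$. Apply (3) to the scalar function $f$, for which $\rho(f)=0$. It gives $b\in\mathbb R$ with $\zeta((f-b)^2)=0$. Since $|f-b|\le\varepsilon+(f-b)^2/\varepsilon$ for every $\varepsilon>0$, we get $\zeta(|f-b|)=0$. It follows that $b=\zeta(f)\le2500\,\nu\rho(F)$, and by (16) the set $\{f=b\}$ is superheavy. This set lies in the thick fiber of radius $50\sqrt{\nu\rho(F)}$ centered at $y$, which is therefore superheavy. ∎

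## 5. Proof of Theorem 2

We use Guth's width–volume inequality [G] in dimension two. There is a universal $c_0$ such that every closed Riemannian surface has Urysohn $1$-width at most $c_0\sqrt{\text{area}}$. Equivalently, for every $R'>c_0\sqrt{\text{area}}$, the surface has a finite open cover of multiplicity at most $2$ by sets of diameter less than $R'$.

In Darboux coordinates $(x_1,x_2)$ put $\xi_i=\partial F/\partial x_i$. Then $\Omega_F=\pm(\xi_1\xi_2^T-\xi_2\xi_1^T)$, and so $\|\Omega_F\|_{\rm op}=|\xi_1\wedge\xi_2|$. Fix a metric $g_0$ on $\Sigma$. As $\varepsilon\to0$, the areas of the metrics $F^*g_{\rm eucl}+\varepsilon g_0$ converge to $\int_\Sigma\|\Omega_F\|_{\rm op}\,\omega$. The map $F$ is $1$-Lipschitz for each of these metrics.

Let $R$ be the radius in the theorem and let $R'>R$. We obtain a finite open cover $(U_i)$ of multiplicity at most $2$ with $\operatorname{diam}F(U_i)<R'$. Let $(\phi_i)$ be a smooth partition of unity with $\operatorname{supp}\phi_i\subset U_i$. Near any point at most two of the $\phi_i$ are nonzero, and these sum to $1$. So the $\phi_i$ pairwise Poisson commute, and (1) gives
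$$1=\zeta\Big(\sum_i\phi_i\Big)\le\sum_i\zeta(\phi_i).$$
Hence some thick fiber of radius $R'$, centered at a point $y_{R'}\in F(\Sigma)$, supports a function with positive $\zeta$-value.

We finish with the limiting argument of [D]. Take a sequence $R'\downarrow R$ along which $y_{R'}\to y\in F(\Sigma)$. By compactness, every neighborhood of $F^{-1}(\overline B_y(R))$ contains one of these thick fibers. So $F^{-1}(\overline B_y(R))$ is pseudoheavy. ∎

## 6. Proofs of the complements

### Proof of Proposition 4

A simple genuine quasi-state satisfies $\zeta(\phi\circ f)=\phi(\zeta(f))$ for all continuous $\phi\colon\mathbb R\to\mathbb R$ [A]. Put $\theta=C\sqrt{pb(F)}$. Let $\mathcal L$ be the set of functions $\Phi\circ F$ with $\Phi$ $1$-Lipschitz for the $\ell^\infty$ norm. This set is closed under negation and under maxima.

By mollification, the chain rule and (1), for $f,g\in\mathcal L$ and $b>0$ we have
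$$\zeta(f+bg)\le\zeta(f)+b\,\zeta(g)+\sqrt b\,\theta.$$
Now $\max(f,g)=f+(g-f)_+$ and $(g-f)_+\in2\mathcal L$. Therefore
$$\zeta(\max(f,g))\le\zeta(f)+\big(\zeta(g-f)\big)_++\sqrt2\,\theta\le\max(\zeta(f),\zeta(g))+3\theta.$$

The functions $|F_i-\zeta(F_i)|$ lie in $\mathcal L$ and have $\zeta$-value $0$. Take their maximum $f$ along a binary tree of depth $\lceil\log_2k\rceil$. This gives $\zeta(f)\le3\theta\lceil\log_2k\rceil$. By simplicity $\zeta((f-\zeta(f))_+)=0$, and (16) finishes the proof. ∎

### Proof of Proposition 5

Fix $0<r'<r''<r$ and $\alpha>0$ with $\alpha\rho(F)<\pi$. Take $L>2r+\operatorname{diam}F(M)$. Then each set $\{x:\|F(x)-y\|\le r\}$ is a thick fiber of radius $r$. Choose a smooth function $\Psi$ on $M\times Y$, supported in $\{\|F-y\|<r''\}$, with
$$\Psi\ge\alpha\big(r'^2-\|F-y\|^2\big)_+.$$
By Lemma 8, $c(1,\Psi)\ge\alpha r'^2$ on $M\times\mathbb T$.

Use the grids and cutoffs of Step 1 with $N=k+1$ and $\tau\sqrt k<r-r''$. By (9),
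$$\Psi\le\sum_{j=1}^{k+1}\ \sum_{Q\in\mathcal Q_j}\chi_Q\Psi.$$
All the summands Poisson commute, being functions of the commuting functions $\Psi$ and $y$. Each $\chi_Q\Psi$ is bounded above by a nonnegative smooth function on $M$ supported in $\{\|F-y_Q\|\le r\}$. The spectral invariant $c(1,\cdot)$ of such a function is at most the displacement energy of its support [U10]. By (F4), Lemma 6 and (F2),
$$\alpha r'^2\le(k+1)\,\mathcal E_F(r).$$
Let $r'\to r$ and $\alpha\to\pi/\rho(F)$, the latter being infinite if $\rho(F)=0$. ∎
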